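\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\Loc}{\mbox{\sc LocAUC}}
\allowdisplaybreaks

\begin{document}
\title{Optimal Rates for Finding the Best Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of learning a scoring function whose top-ranked fraction $u$ of the population contains as many positive instances as possible. Cl\'emen\c{c}on and Vayatis obtained the rate $n^{-2/3}$ for finite classes of scoring functions, under regularity conditions on the scores. We determine the minimax rate, up to a universal constant, for VC major classes of dimension $V$ and every noise exponent $\alpha\in(0,1)$. It is of order $(V/n)^{1/(2-\alpha)}$, with no logarithmic factor and no regularity condition. A single rule without tuning parameters attains it for every $u$. This rule has to leave the class: no method that selects a member of the class, empirical risk minimization included, beats $n^{-1/2}$ uniformly. Finally, we derive fast rates for the local AUC.

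\medskip
\noindent{\bf Keywords:} Ranking, mass constraint, fast rates, minimax bounds, local AUC.
\end{abstract}

\section{Introduction}

Many decisions are taken from the top of a list. An auditor opens the most suspicious files, and a clinic calls back the patients most at risk, until the budget runs out. What matters in a scoring function is then the quality of the fraction $u$ of the population that it ranks first. Cl\'emen\c{c}on and Vayatis \cite{CV07} formulated this goal as classification under a mass constraint and analyzed empirical risk minimization with empirical quantiles. They proved a bound of order $\sqrt{V/n}$ for VC major classes, and a bound of order $(\log N/n)^{2/3}$ for classes of $N$ functions containing an optimal one. Both require the densities of the scores to be bounded above and below, and the second also requires smoothness at the quantile. To our knowledge this fast rate has not been improved. Later bounds for precision at the top and for rank criteria are of order $n^{-1/2}$ \cite{KNJ15,CLV21}, and the fast rates of \cite{CLV08,CR11} concern the global AUC.

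Without the mass constraint, the picture is now complete. Under the noise condition of Tsybakov \cite{Tsy04}, Massart and N\'ed\'elec \cite{MN06} found the rate $(V/n)^{1/(2-\alpha)}$ up to a logarithm, and Hanneke, Wang and Xu \cite{HWX26} recently showed that empirical risk minimization attains it exactly. The constraint brings a different obstacle. The location of the cut is known only up to a mass of order $n^{-1/2}$, and a score which is perfect at one plausible location may be poor at the next. We show that this defeats every rule which selects its output from the class. We then construct a rule whose error under the constraint is nevertheless of the same order as in \cite{HWX26}, and prove that this order is optimal.

Our rule fits a classifier for every misclassification cost and then forces these classifiers to be nested. Overlaying cost-sensitive classifiers was proposed for ranking in \cite{CV08}. Building one predictor that serves all costs is the subject of omniprediction \cite{GKRSW22,OKK25,GT25}, which also covers constrained problems \cite{HLRY23}. For the losses relevant here, the guarantees of these works are of order $n^{-1/2}$ at best. We merge classifiers by sleeping experts \cite{BM07}, with the update of \cite{CMS07} and an online-to-batch conversion as in \cite{TH22}; fast rates for this conversion, with logarithmic factors, appear in \cite{SCGS26}. We also use the decomposition by noise levels of \cite{HWX26}. The new ingredients are a randomly shifted search tree, on which the price of merging becomes a convergent series, and a Lagrangian argument which avoids estimating the quantile.

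Section \ref{sec:find} sets up the problem, states the main theorem and proves the lower bounds. The rule is constructed and analyzed in Section \ref{sec:rule}, and Section \ref{sec:auc} treats the local AUC. Two technical arguments are placed in the appendices.

\section{Finding the best instances}\label{sec:find}

Let $(X,Y)$ take values in $\X\times\{-1,+1\}$, and put $Z=\I\{Y=1\}$, $\eta(x)=\E(Z\mid X=x)$ and $p=\E Z$. A scoring function may be randomized, that is, it may depend on $X$ and on an independent uniform variable $\omega$. Accordingly, sets are subsets of $\X\times[0,1]$, and $\mu$ is the law of $(X,\omega)$.

For $u\in(0,1)$, let $C_{s,u}$ be the set of mass exactly $u$ on which $s$ is largest, ties being broken at random. It is a mixture of $\{s>Q\}$ and $\{s\ge Q\}$, where $Q$ is the $(1-u)$-quantile of $s$. The error of $s$ at rate $u$ is
\[
L(s,u)=\mathbb P\{Y\ne 2\I_{C_{s,u}}-1\}.
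\]
For non-randomized scores with a continuous law, this is the criterion of \cite{CV07}. Its minimum $L^*_u$ is attained by $\eta$, and we write $C^*=C_{\eta,u}$.

Throughout, $\cS$ is a class of functions on $\X$ whose level sets $\{s>z\}$ and $\{s\ge z\}$, $z\in[-\infty,\infty]$, form a class $\cC$ of VC dimension at most $V\ge1$. We make the usual measurability assumptions. The letter $c$ denotes positive universal constants, which may change from one occurrence to the next.

\subsection{The mass constraint and its Lagrangian}

Fix any $q\in[0,1]$ with $\mu\{\eta>q\}\le u\le\mu\{\eta\ge q\}$, for instance the $(1-u)$-quantile of $\eta(X)$. For a set $A$ and a real cost $\lambda$, define
\[
\Gamma_\lambda(A)=\E\big((Z-\lambda)\I_A\big),\qquad
\cE(A)=\E\big(|\eta-q|\,\I_{A\Delta C^*}\big),\qquad m(A)=\mu(A)-u.
\]
These functionals are affine under mixtures. Since $\{\eta>q\}\subset C^*\subset\{\eta\ge q\}$ almost surely, we have $\cE(A)=\Gamma_q(C^*)-\Gamma_q(A)$. Hence $L(s,u)-L_u^*=2\cE(C_{s,u})$ and, for every real $d$,
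\begin{equation}\label{eq:psi}
\Psi_d(A):=\cE(A)-d\,m(A)=\Gamma_{q-d}(C^*)-\Gamma_{q-d}(A).
\end{equation}
The noise is measured by $M(t)=\mu\{|\eta-q|<t\}$. For all $t>0$,
\begin{equation}\label{eq:mass}
t\,|m(A)|\le t\,\mu(A\Delta C^*)\le\cE(A)+tM(t).
\end{equation}
The low noise condition of \cite{CV07}, with $\alpha\in[0,1)$ and $\gamma=\alpha/(1-\alpha)$, reads
\begin{equation}\tag{M}\label{eq:M}
M(t)\le Bt^{\gamma}\quad\text{for all }t>0.
\end{equation}
It forces $B\ge1$, and it always holds with $\alpha=0$ and $B=1$.

\subsection{Limits of empirical risk minimization}

Theorem 3 of \cite{CV07} assumes \eqref{eq:M} and a finite symmetric class containing an optimal rule. It also assumes that the distribution functions of $s(X)$ given $Y=\pm1$ have one-sided derivatives bounded above and below, and are twice differentiable at the quantile. The next result shows that its constant cannot depend only on the constants in these hypotheses.

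\begin{proposition}\label{prop:proper}
Let $u=1/2$. There are a class $\cS$ of four functions and, for each $n$, two distributions with the following properties. Both satisfy the above hypotheses with constants independent of $n$, and $\min_{\cS}L(s,u)=L_u^*$ under both. Under one of them, any given rule which selects an element of $\cS$ from $n$ observations has excess error at least $1/(24\sqrt n)$ with probability at least $1/3$.
\end{proposition}

\begin{proof}
On $\X=(0,1)$, let $\eta(x)=1/4+x/2$ and $\cS=\{s_1,s_2,1-s_1,1-s_2\}$, where
\[
s_1(x)=\begin{cases}x,&x\le1/2,\\ 3/2-x,&x>1/2,\end{cases}
\qquad
s_2(x)=\begin{cases}1/2-x,&x<1/2,\\ x,&x\ge1/2.\end{cases}
\]
Put $\theta=1/(4\sqrt n)$. Under $P_\pm$, the density of $X$ is $1\pm\theta$ on the left half and $1\mp\theta$ on the right half. The conditional densities of the four scores are bounded above and below by absolute constants. They are affine on each side of $1/2$, which is not the median. Condition \eqref{eq:M} holds with $\alpha=1/2$ and $B=5$.

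Let $b=\theta/(2+2\theta)$. Under $P_+$, the function $s_1$ selects $C^*=(1/2-b,1)$, while $s_2$ selects $(0,b)\cup(1/2,1)$. Under $P_-$, the function $s_2$ selects $C^*=(1/2+b,1)$, while $s_1$ selects $(1/2,1-b)$. In both cases the wrong function has excess error $\frac\theta2(\frac12-b)\in[\theta/6,\theta/4]$. The functions $1-s_j$ have excess error at least $2\E|\eta-q|-\theta/4\ge1/8$.

The Kullback divergence between the two samples is $n\theta\log\frac{1+\theta}{1-\theta}\le1/6$. By Pinsker's inequality, every test errs with probability at least $1/3$ under one of the two laws.
\end{proof}

\begin{remark}{\sc (Lower noise does not help).}
Let $\eta$ instead take the values $1/5$, $1/2$, $4/5$, with jumps at $1/2\pm b$. The same argument gives a lower bound of order $n^{-1/2}$, although $q$ can now be chosen so that $|\eta-q|\ge3/20$ everywhere.
\end{remark}

\subsection{Optimal rates of convergence}

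For $\delta\in(0,1)$ and $t\in(0,1]$, put $\ell=\log(e/\delta)$ and
\begin{align*}
r(t)&=tM(t)+\frac{\ell}{nt}+\sum_{j\ge0}\frac{V}{n2^jt}\log\Big(e+\frac{n4^jt^2M(2^jt)}{V}\Big),\\
\varepsilon_n&=\left(\frac{B^{1-\alpha}}{n}\Big(\frac{V}{1-\alpha}+\ell\Big)\right)^{\frac1{2-\alpha}}.
\end{align*}
Here is our main result.

\begin{theorem}\label{thm:main}
There is a scoring function $\hat s_n$, constructed from $n$ observations and the class $\cS$ alone, with the following property. For every distribution, every $u,\delta\in(0,1)$ and every $t\in(0,1]$, with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
L(\hat s_n,u)-L_u^*\le c\Big(\inf_{s\in\cS}L(s,u)-L^*_u+r(t)\Big).
\end{equation}
Under \eqref{eq:M}, the term $r(t)$ may be replaced by $\varepsilon_n$. In particular, if $\cS$ contains a function which is optimal at rate $u$, then with probability at least $1-\delta$,
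\[
L(\hat s_n,u)-L_u^*\le c\,\varepsilon_n.
\]
If we are given one function $s_0$ such that $s_0(X)$ has a continuous law, then $\hat s_n$ can be taken to be a function of $X$ only, with a continuous law.
\end{theorem}

\begin{remark}{\sc (On the assumptions).}
The rule does not know $u$, $q$, $\alpha$, $B$ or $\delta$. The class needs to fit $\eta$ only at the rate $u$ under consideration. Under the hypotheses of \cite{CV07}, any member of $\cS$ can serve as $s_0$, so that $\hat s_n$ is an ordinary scoring function. For a class of $N$ functions one may take $V=c\log(2N)$. The case $\alpha=1/2$ then gives the rate $(\log N/n)^{2/3}$ with a uniform constant, and the exponent tends to $1$ as $\alpha\to1$.
\end{remark}

\begin{remark}{\sc (On the hard margin).}
If $|\eta-q|\ge t$ almost surely, then $r(t)\le c\,(V\log(e+nt^2/V)+\ell)/(nt)$. This has the form of the bound of \cite{MN06} for unconstrained classification.
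\end{remark}

\begin{remark}{\sc (On the scope of the result).}
The approximation error in \eqref{eq:main} carries a constant factor. For a badly misspecified class, Theorem \ref{thm:main} therefore complements the $\sqrt{V/n}$ bound of \cite{CV07} rather than replacing it. As in \cite{CV07}, a score is evaluated at its true quantile. When the threshold must be learned too, a term $n^{-1/2}$ can be unavoidable, as \cite{CDH19} shows for a related problem.
\end{remark}

The bound $\varepsilon_n$ is sharp in all its parameters. The construction below is of a standard type (compare \cite{MN06,HWX26}), arranged so that the mass constraint holds.

\begin{theorem}\label{thm:lower}
Let $\alpha,u\in(0,1)$, $B\ge2^\gamma$, $V\ge2$ and $\delta\le1/10$. There is a class $\cS$ of dimension at most $V$ such that, for all large $n$ and every estimator $\hat s$, some distribution satisfies \eqref{eq:M}, $\min_\cS L(s,u)=L_u^*$, and
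\[
\mathbb P\{L(\hat s,u)-L_u^*\ge c\,\varepsilon_n\}\ge\delta.
\]
\end{theorem}

\begin{proof}
Put $K=V/(1-\alpha)+\ell$ and $N=2^{\lceil\gamma\rceil+3}$. Let $\X$ consist of two points $x_0,x_1$ and the pairs $(i,j)$ with $1\le i\le V$, $1\le j\le N$. For $\sigma\in\{1,\dots,N\}^V$, let $C_\sigma=\{x_1\}\cup\{(i,\sigma_i):i\le V\}$, and take $\cS=\{\I_{C_\sigma}\}$. A shattered set of three or more points contains neither $x_0$, nor $x_1$, nor two pairs with the same $i$. The dimension is thus at most $V$.

Define $t$ by $nBt^{2+\gamma}=NK$. Since $N^{1/(2+\gamma)}\le4$, we have $K/(nt)\ge\varepsilon_n/4$. For large $n$, also $t\le1/4$ and $Bt^\gamma\le\min(u,1-u)$. Let $\eta(x_0)=0$ and $\eta(x_1)=1$, and let $\eta=1/2+t$ on the pairs in $C_\sigma$ and $\eta=1/2-t$ on the other pairs.

If $V/(1-\alpha)\ge\ell$, put $\Lambda=\log N$ and give every pair the mass $w=\Lambda/(128nt^2)$. Otherwise put $\Lambda=\ell$, give the mass $w=\Lambda/(128nt^2)$ only to $(1,1)$ and $(1,2)$, and restrict $\sigma_1$ to $\{1,2\}$. In both cases the pairs have total mass at most $Bt^\gamma$. Share the remaining mass between $x_0$ and $x_1$ so that $\mu(C_\sigma)=u$. Then $\mu$ does not depend on $\sigma$, we have $C^*=C_\sigma$, and \eqref{eq:M} holds with $q=1/2$.

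Let $g(x)$ be the conditional probability that $x$ belongs to $C_{\hat s,u}$, and let $\hat\sigma_i$ maximize $g(i,\cdot)$ among the pairs of positive mass. Each $i$ with $\hat\sigma_i\ne\sigma_i$ contributes at least $tw$ to $\cE(C_{\hat s,u})$. Changing one coordinate of $\sigma$ changes the law of the sample by a Kullback divergence of at most $32nwt^2=\Lambda/4$.

We conclude with classical testing bounds \cite[Chapter 2]{Tsy09}. In the first case, take $\sigma$ uniform. By Fano's inequality each coordinate is missed with probability at least $1/2$, so at least $V/4$ are missed with probability at least $1/3$. In the second case, some value of $\sigma_1$ is missed with probability at least $e^{-\ell/4}/4\ge\delta$. The resulting error is at least $cK/(nt)$ in both cases.
\end{proof}

\section{A scoring rule with optimal rates}\label{sec:rule}

We split the data into four equal parts and, at the price of a constant, denote the size of each by $n$. The fourth part is used only in Appendix B, to remove the randomization. We write $\hat\Gamma_\lambda$ for the empirical version of $\Gamma_\lambda$ on the part in use, each observation receiving its own copy of $\omega$.

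\subsection{Construction of the rule}

\paragraph{Step 1: one classifier for each cost.}
On the first sample, choose a maximizer $\hat C_\lambda$ of $\hat\Gamma_\lambda$ over $\cC$, for each dyadic $\lambda\in[-1,2]$. These sets need not be nested.

\paragraph{Step 2: merging along a tree.}
Draw $\xi$ uniformly in $[0,1]$, and let $h_{\min}$ be the largest power of $2$ not exceeding $1/(128n)$. Form a binary search tree with root $\xi$ and half-width $h_\xi=2$. A node $v$ with $h_v>h_{\min}$ has children $v\pm h_v/2$, of half-width $h_v/2$. The nodes are thus the points of $\xi+h_{\min}\ZZ$ in $(\xi-2,\xi+2)$. The \emph{path to $a$} consists of the node $a$ and its ancestors.

A \emph{request} is a triple $\kappa=(a,h,\lambda)$, where $h\in[h_{\min},1/32]$ is a power of $2$, $a\in\xi+h\ZZ$ is a node, and $\lambda\in h\ZZ\cap[-1,2]$ satisfies $|\lambda-a|\le16h$. Informally, it asks that the points scored above $a$ compete with $\hat C_\lambda$. For each $v$ on the path to $a$, put
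\[
\tau_{v,\kappa}=\frac{|v-a|+h}{12}\le\frac{h_v}{12}\le\frac16.
\]
Create a weight $w^-_{v,\kappa}$ if $v\le a$ and a weight $w^+_{v,\kappa}$ if $v\ge a$, each with initial value $(h/h_v)^2$. Given the current weights, define
\[
W_v^-(x)=\sum_\kappa\tau_{v,\kappa}w^-_{v,\kappa}\I\{x\in\hat C_\lambda\},\qquad
W_v^+(x)=\sum_\kappa\tau_{v,\kappa}w^+_{v,\kappa}\I\{x\notin\hat C_\lambda\}.
\]

An instance $x$ walks down the tree from the root. At $v$ it moves right with probability $W_v^-(x)/(W_v^-(x)+W_v^+(x))$, where $0/0=1/2$, and left otherwise. From a leaf $v$, its last move takes it to $v\pm h_{\min}/2$. Let $\pi_v^+(x)$ and $\pi_v^-(x)$ be the probabilities that it visits $v$ and then moves right, respectively left.

We read the second sample in order. In round $i$, all weights are updated simultaneously by
\begin{align*}
w^-_{v,\kappa}&\leftarrow w^-_{v,\kappa}\big(1+\tau_{v,\kappa}\,\pi_v^-(X_i)\,\I\{X_i\in\hat C_\lambda\}\,(Z_i-v)\big),\\
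w^+_{v,\kappa}&\leftarrow w^+_{v,\kappa}\big(1+\tau_{v,\kappa}\,\pi_v^+(X_i)\,\I\{X_i\notin\hat C_\lambda\}\,(v-Z_i)\big).
\end{align*}
They stay positive because $|Z_i-v|\le3$.

For a new instance $x$, use $\omega$ to draw a round uniformly and to run the walk with the weights in force at the start of that round. Let $T(x,\omega)$ be the endpoint. The sets $A_a=\{T>a\}$, together with the empty set and the whole space, form a finite chain $\cA$.

\paragraph{Step 3: taking the concave hull.}
On the third sample, let $\cB$ consist of those $A\in\cA$ which maximize $\hat\Gamma_\lambda$ over $\cA$ for some $\lambda\in[0,1]$. This is the ROC convex hull of \cite{PF01}. The output is
\[
\hat s_n=\sum_{A\in\cB}\I_A+\omega',
\]
where $\omega'$ is a further independent uniform variable, which we regard as part of $\omega$.

\subsection{Analysis of the rule}

Fix $u$, $t$ and $\ell$, and write
\[
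r=r(t),\qquad \rho=\inf_{s\in\cS}L(s,u)-L_u^*+r.
\]
We may assume $t\ge1/n$, since otherwise $r>1$. It suffices to prove \eqref{eq:main} with probability $1-ce^{-\ell}$, because adding a constant to $\ell$ changes $r$ by a constant factor.

The first lemma, proved in Appendix A, serves for both Step 1 and Step 3.

\begin{lemma}\label{lem:erm}
Let $\mathcal F$ be a class of sets of VC dimension at most $V$. With probability at least $1-ce^{-\ell}$, for all $\lambda\in[-1,2]$, all maximizers $\hat A$ of $\hat\Gamma_\lambda$ over $\mathcal F$, and all $A\in\mathcal F$,
\[
\Psi_{2(q-\lambda)}(\hat A)\le3\Psi_{2(q-\lambda)/3}(A)+cr.
\]
\end{lemma}

Apply it to $\cC$, and average over the two level sets whose mixture is $C_{s,u}$. Since $m(C_{s,u})=0$, taking the infimum over $s$ gives
\begin{equation}\label{eq:step1}
\Psi_{2(q-\lambda)}(\hat C_\lambda)\le c\rho\qquad\text{for all dyadic }\lambda\in[-1,2].
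\end{equation}

The next two lemmas bound the price of merging. For a request $\kappa=(a,h,\lambda)$, put
\[
S_\kappa=\sum_{v\text{ on the path to }a}\frac{1+\log_2(h_v/h)}{|v-a|+h}.
\]

\begin{lemma}\label{lem:regret}
Condition on $\xi$ and the first sample, and fix a request $\kappa$ and $y>0$. With probability at least $1-2e^{-y}$,
\[
\max\big\{\Gamma_{a+5h}(\hat C_\lambda\setminus A_a),\ -\Gamma_{a-5h}(A_a\setminus\hat C_\lambda)\big\}\le\frac cn\Big(S_\kappa+\frac yh\Big).
\]
\end{lemma}

\begin{proof}
At a node $v$, at most $66h_v/h$ requests have resolution $h$. The initial weights at $v$ therefore sum to at most $264$. An update changes their sum by
\[
(Z_i-v)\,(\pi_v^-W_v^--\pi_v^+W_v^+)(X_i)=0,
\]
so no weight ever exceeds $264$.

Let $v\le a$ lie on the path to $a$. Write $\tau=\tau_{v,\kappa}$, and let $b_{i,v}=\pi_v^-(X_i)\I\{X_i\in\hat C_\lambda\}$, computed in round $i$. Take the logarithm of the final value of $w^-_{v,\kappa}$, and use $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. This gives
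\[
\sum_{i=1}^nb_{i,v}(Z_i-v-9\tau)\le\frac{\log(264h_v^2/h^2)}{\tau}.
\]
Moreover $v+9\tau=v+\frac34(a-v+h)\le a+h$.

A walk ends to the left of $a$ exactly when it moves left at some node $v\le a$ of the path to $a$, and these events are disjoint. Thus $b_i=\sum_vb_{i,v}$ is $\I\{X_i\in\hat C_\lambda\}$ times the probability that the walk of round $i$ takes $X_i$ to the left of $a$. In particular $b_i\in[0,1]$. Summing over $v$, we get
\[
\sum_{i=1}^n\zeta_i\le cS_\kappa,\qquad\text{where }\zeta_i=b_i(Z_i-a-h).
\]

Let $\E_i$ denote expectation given the rounds before $i$. Since $|\zeta_i|\le4b_i$ and $e^z\le1+z+z^2$ on $[-1,1]$,
\[
\E_ie^{-h\zeta_i/4}\le\exp\Big(-\frac h4\,\E_i(\zeta_i-4hb_i)\Big).
\]
Markov's inequality for the resulting supermartingale shows that, with probability at least $1-e^{-y}$,
\[
n\,\Gamma_{a+5h}(\hat C_\lambda\setminus A_a)=\sum_i\E_i(\zeta_i-4hb_i)\le\sum_i\zeta_i+\frac{4y}h.
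\]
This is the first bound. The second follows in the same way from the weights $w^+_{v,\kappa}$, $v\ge a$, with $a-h-Z_i$ in place of $Z_i-a-h$.
\end{proof}

Let $h_0$ be the largest power of $2$ not exceeding $t/64$. Then $h_0>t/128\ge h_{\min}$.

\begin{lemma}\label{lem:shift}
With probability at least $1-14e^{-\ell}$ over $\xi$, every request with $h\ge h_0$ and $|a-q|\le17h$ satisfies $S_\kappa\le c\ell/h_0$.
\end{lemma}

\begin{proof}
The nodes of half-width $2^jh_0$ belong to $\xi+2^jh_0\ZZ$. The probability that one of them lies within $2^{j/2}h_0$ of $q$ is at most $4\cdot2^{-j/2}$. With the stated probability, this happens for no $j\ge3\ell$.

The path to $a$ has at most one node of each half-width, and $|v-a|+h\ge|v-q|/17$. Its nodes with $j\ge3\ell$ thus contribute at most $17\sum_j(1+j)2^{-j/2}/h_0\le c/h_0$ to $S_\kappa$.

For the other nodes, the numerator is at most $1+3\ell$. If $v>v'>a$ are ancestors of $a$, then $v-v'\ge h_{v'}>v'-a$, so $v-a>2(v'-a)$. The same doubling holds to the left of $a$, and all these distances are at least $h$. Hence $\sum_v(|v-a|+h)^{-1}\le5/h\le5/h_0$.
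\end{proof}

We can now show that the chain $\cA$ competes with $C^*$ at every cost.

\begin{proposition}\label{prop:chain}
With probability at least $1-ce^{-\ell}$,
\[
\min_{A\in\cA}\Psi_d(A)\le c\rho\qquad\text{for all }d\in[-1,1].
\]
\end{proposition}

\begin{proof}
For each power of two $h\in[h_0,1/32]$, consider the request determined by
\begin{equation}\label{eq:request}
16h\le q-a<17h,\qquad h\le q-\lambda<2h,
\end{equation}
and its mirror image, in which $q-a$ and $q-\lambda$ are replaced by their opposites. These requests depend only on $\xi$ and $q$. Apply Lemma \ref{lem:regret} to them with $y=\ell+\log_2(h/h_0)$. The failure probabilities sum to at most $ce^{-\ell}$, and $y/h\le2\ell/h_0$. By Lemma \ref{lem:shift}, all the resulting bounds are at most $c\ell/(nt)\le c\rho$. We work on this event and assume \eqref{eq:step1}.

First let $t/2\le d\le1$. Choose $h$ with $32h\le d<64h$ and the request \eqref{eq:request}. Write $A=A_a$ and $C=\hat C_\lambda$. The gain $\Gamma$ of a set decreases with the cost, and we have $a+5h\le q-8h$ and $a-5h\ge q-d$. Therefore
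\begin{equation}\label{eq:twosides}
\Gamma_{q-8h}(C\setminus A)\le c\rho,\qquad\Gamma_{q-d}(A\setminus C)\ge-c\rho.
\end{equation}
Since $C^*$ maximizes $\Gamma_q$,
\[
\Gamma_q(C\setminus A)=\Gamma_q(C)-\Gamma_q(C\cap A)\ge-\cE(C).
\]
The first inequality in \eqref{eq:twosides} then yields $8h\,\mu(C\setminus A)\le\cE(C)+c\rho$. By \eqref{eq:psi}, \eqref{eq:twosides} and $4\le d/(8h)<8$,
\begin{align*}
\Psi_d(A)&=\Psi_d(C)+\Gamma_{q-8h}(C\setminus A)+(d-8h)\,\mu(C\setminus A)-\Gamma_{q-d}(A\setminus C)\\
&\le\cE(C)-d\,m(C)+\Big(\frac d{8h}-1\Big)\cE(C)+c\rho
=\frac d{8h}\,\Psi_{8h}(C)+c\rho.
\end{align*}
Multiply \eqref{eq:step1} by $4h/(q-\lambda)\in(2,4]$. As $\cE(C)\ge0$, this gives $\Psi_{8h}(C)\le c\rho$, and hence $\Psi_d(A)\le c\rho$.

For $-1\le d\le-t/2$, use the mirror request. Replacing $Z$, $u$, $q$, $a$, $\lambda$ by one minus themselves, and all sets by their complements, turns the computation into the one just made.

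Finally, let $|d|<t/2$, and take the set $A$ found for $t/2$. By \eqref{eq:mass},
\[
\cE(A)\le\tfrac t2|m(A)|+c\rho\le\tfrac12\cE(A)+c\rho.
\]
So $\cE(A)\le c\rho$, then $t|m(A)|\le c\rho$ by \eqref{eq:mass} again, and $\Psi_d(A)\le c\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $A\in\cA$, plot the empirical mean of $Z\I_A$ against the empirical mass of $A$, both on the third sample. These points form a path with slopes in $[0,1]$, and $\cB$ corresponds to the points on its least concave majorant. Thus $\cB$ contains the empty set and the whole space, and any two consecutive elements of $\cB$ maximize a common $\hat\Gamma_\lambda$ with $\lambda\in[0,1]$.

The set $C_{\hat s_n,u}$ is a mixture of two consecutive elements $A',A''$ of $\cB$. Let $\lambda$ be their common cost. A chain has VC dimension at most $1$, so Lemma \ref{lem:erm} applies to $\cA$, conditionally on Steps 1 and 2. Together with Proposition \ref{prop:chain}, it gives
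\[
\max\big\{\Psi_{2(q-\lambda)}(A'),\Psi_{2(q-\lambda)}(A'')\big\}\le3\min_{A\in\cA}\Psi_{2(q-\lambda)/3}(A)+cr\le c\rho.
\]
On averaging, the term in $m$ disappears because $m(C_{\hat s_n,u})=0$. Hence $\cE(C_{\hat s_n,u})\le c\rho$, which is \eqref{eq:main}.

Assume now \eqref{eq:M}. Put $K=V/(1-\alpha)+\ell$ and define $t$ by $nBt^{2+\gamma}=K$, so that $K/(nt)=\varepsilon_n$. If $t>1$, then $\varepsilon_n\ge1$ and there is nothing to prove. Otherwise $tM(t)\le\varepsilon_n$ and
\[
V\log\Big(e+\frac{n4^jt^2M(2^jt)}V\Big)\le V\log\Big(e+\frac{2^{j(2+\gamma)}K}V\Big)\le2(j+1)K.
\]
Summing over $j$ gives $r(t)\le c\,\varepsilon_n$. The last assertion of the theorem is proved in Appendix B.
\end{proof}

\section{Fast rates for the local AUC criterion}\label{sec:auc}

To measure also the order among the best instances, \cite{CV07} introduced the criterion
\[
\Loc(s,u_0)=\mathbb P\{s(X)>s(X'),\ X\in C_{s,u_0}\mid Y=1,\ Y'=-1\},
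\]
where $(X',Y')$ is an independent copy of $(X,Y)$. We break ties at random and assume $0<p<1$. The criterion is maximized by $\eta$. The bound obtained for it in \cite{CV07} is of order $\sqrt{V/n}$, and the closing remark there expects the estimation of $p$ to spoil faster rates. Since our rule does not depend on $u$, it avoids this difficulty.

\begin{theorem}\label{thm:auc}
Suppose that for every $u\in(0,u_0]$ we have $\inf_\cS L(s,u)=L_u^*$, and that \eqref{eq:M} holds at these rates with common $\alpha$ and $B$. Then, with probability at least $1-\delta$,
\[
\Loc(\eta,u_0)-\Loc(\hat s_n,u_0)\le\frac{c\,\varepsilon_n}{p(1-p)}.
\]
\end{theorem}

For example, if $\eta(X)$ has a bounded density, then $\alpha=1/2$ is admissible and the rate is $((V+\ell)/n)^{2/3}$.

\begin{proof}
Let $\beta(u)=\mathbb P\{C_{s,u}\mid Y=1\}$. One minus the corresponding false positive rate is $(1-u-p(1-\beta(u)))/(1-p)$. Integrating it against $d\beta$ over $(0,u_0]$, we obtain
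\[
(1-p)\Loc(s,u_0)=(1-u_0)\beta(u_0)+\int_0^{u_0}\beta(u)\,du-\frac p2\,\beta(u_0)(2-\beta(u_0)).
\]
Now $L(s,u)=p+u-2p\beta(u)$, the function $\eta$ maximizes $\beta(u_0)$, and $\beta(2-\beta)$ increases on $[0,1]$. With $D_u=L(\hat s_n,u)-L_u^*$, it follows that
\[
2p(1-p)\big(\Loc(\eta,u_0)-\Loc(\hat s_n,u_0)\big)\le\bar D:=(1-u_0)D_{u_0}+\int_0^{u_0}D_u\,du.
\]
Let $c_0$ be the constant in Theorem \ref{thm:main}, and put
\[
\varphi(z)=nB^{\alpha-1}(z/c_0)^{2-\alpha}-\frac V{1-\alpha}.
\]
That theorem gives $\mathbb P\{\varphi(D_u)>y\}\le e^{1-y}$ for all $y>1$, hence $\E e^{\varphi(D_u)/2}\le c$. The function $e^{\varphi/2}$ is convex on $[0,\infty)$ and $\bar D$ is an average of the $D_u$. So $\E e^{\varphi(\bar D)/2}\le c$ as well, and Markov's inequality completes the proof.
\end{proof}

\section*{Appendix A - Proof of Lemma \ref{lem:erm}}

We use the following theorem of \cite{LLS01}. Let $\mathcal D$ have VC dimension at most $V$, let $\tau\in(0,1)$, $\nu\in(0,1/2]$ and $y\ge1$, and suppose that $N\ge c(V\log(1/\nu)+y)/(\tau^2\nu)$. Then, with probability at least $1-e^{-y}$, the empirical measure $P_N$ satisfies $|P_ND-PD|\le\tau(P_ND+PD+\nu)$ for all $D\in\mathcal D$.

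We need a local form. If all members of $\mathcal D$ lie in a fixed set $R$, then with probability at least $1-ce^{-y}$, for all $D\in\mathcal D$,
\begin{equation}\label{eq:local}
|P_nD-PD|\le\tau PD+\frac c{n\tau}\Big(V\log\Big(e+\frac{n\tau^2P(R)}V\Big)+y\Big).
\end{equation}
When $R$ is the whole space, apply the theorem with $\tau/3$ and $\nu=c(V\log(e+n\tau^2/V)+y)/(n\tau^2)$. If this $\nu$ exceeds $1/2$, use instead the classical uniform bound $c\sqrt{(V+y)/n}\le c\tau\nu$.

For general $R$, condition on the number $N$ of observations in $R$ and apply this case to $P(\cdot\mid R)$. By Bernstein's inequality, $|N-nP(R)|\le\tau nP(R)+cy/\tau$ with probability at least $1-2e^{-y}$. Combining the two bounds gives \eqref{eq:local} with $3\tau PD$ as first term, and it remains to rescale $\tau$.

Following \cite{HWX26}, we now divide the space into noise levels:
\[
R_0=\{|\eta-q|<t\},\qquad R_j=\{2^{j-1}t\le|\eta-q|<2^jt\},\quad j\ge1.
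\]
For $A\in\mathcal F$, split $R_j\cap(A\Delta C^*)$ into four sets, according to the value of $Y$ and to membership in $C^*$. As $A$ varies, each of the four ranges over a class of dimension at most $V$. For every nonempty $R_j$, apply \eqref{eq:local} to these classes with $\tau=2^jt/8\le1/4$ and $y=\ell+j$, noting that $\mu(R_j)\le M(2^jt)$.

The failure probabilities sum to at most $ce^{-\ell}$, and the last terms of \eqref{eq:local} sum to at most $cr$. On each of the four sets, $Z-\lambda$ is a constant of absolute value at most $2$. So, for all $A\in\mathcal F$ and $\lambda\in[-1,2]$,
\[
\big|(\hat\Gamma_\lambda-\Gamma_\lambda)(A)-(\hat\Gamma_\lambda-\Gamma_\lambda)(C^*)\big|
\le\sum_j\frac{2^jt}4\,\mu\big(R_j\cap(A\Delta C^*)\big)+cr\le\frac12\cE(A)+cr.
\]
Apply this to $\hat A$ and to $A$. Since $\hat\Gamma_\lambda(\hat A)\ge\hat\Gamma_\lambda(A)$, identity \eqref{eq:psi} gives
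\[
\Psi_{q-\lambda}(\hat A)-\tfrac12\cE(\hat A)\le\Psi_{q-\lambda}(A)+\tfrac12\cE(A)+cr.
\]
Multiplying by $2$ proves the lemma. \qed

\section*{Appendix B - Removing the randomization}

The idea is to fix the random seed separately on many small cells; see \cite{NR26} for derandomization in omniprediction.

Draw a Poisson variable $N$ of mean $n/2$. The values of $s_0$ at the first $\min(N,n)$ points of the fourth sample cut the real line into intervals. Give these intervals independent uniform labels, and let $\omega(x)$ be the label of the interval containing $s_0(x)$. The function $\hat s_n(x,\omega(x))$ takes finitely many values. Define
\[
\tilde s(x)=\hat s_n(x,\omega(x))+\epsilon\arctan s_0(x),
\]
with $\epsilon>0$ so small that the second term only breaks ties. Then $\tilde s(X)$ has a continuous law, and $\tilde s$ does not depend on $u$.

We may assume $\ell\le n/6$, since otherwise $r\ge1/6$. Then $\mathbb P\{N>n\}\le e^{-n/6}\le e^{-\ell}$, so we may argue as if all $N$ points were available. We claim that for any fixed $\psi:\X\times[0,1]\to[0,1]$, with probability at least $1-2e^{-\ell}$,
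\begin{equation}\label{eq:derand}
\Big|\int\psi(x,\omega(x))\,d\mu(x)-\E\psi\Big|\le t\,\E\psi+\frac{4\ell}{nt}.
\end{equation}

We use the standard Feynman--Kac argument (see \cite{Lez01}). Let $U$ be the uniform variable obtained by applying to $s_0(X)$ its distribution function. Put $G_y(\omega)=\E(\psi(X,\omega)\mid U=y)$ for fixed $\omega$. The integral in \eqref{eq:derand} equals $\int_0^1G_y(\omega_y)\,dy$, where $(\omega_y)$ is a stationary Markov process which is redrawn uniformly at rate $n/2$.

Bars and norms will refer to the uniform law of $\omega$. Put $H_y=G_y-\bar G_y$, so that $|H_y|\le1$ and $\|H_y\|_2^2\le\bar G_y$. For $|\sigma|\le n/4$, let
\[
\phi_y(\omega)=\E\Big(\exp\Big(\sigma\int_y^1H_z(\omega_z)\,dz\Big)\ \Big|\ \omega_y=\omega\Big).
\]
Then $\phi_1=1$ and $-\partial_y\phi_y=\sigma H_y\phi_y+\frac n2(\bar\phi_y-\phi_y)$ for almost every $y$. With $b=\|\phi_y-\bar\phi_y\|_2$, we deduce
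\[
-\frac12\,\partial_y\|\phi_y\|_2^2\le2|\sigma|\,\bar\phi_y\,\bar G_y^{1/2}\,b+|\sigma|b^2-\frac n2b^2\le\frac{4\sigma^2}n\,\bar G_y\,\|\phi_y\|_2^2.
\]
By Gronwall's lemma, $\bar\phi_0\le\|\phi_0\|_2\le\exp(4\sigma^2\E\psi/n)$. Markov's inequality with $\sigma=\pm nt/4$ gives \eqref{eq:derand}.

Now condition on $\hat s_n$. Put $A=C_{\hat s_n,u}$, $\tilde A=\{x:(x,\omega(x))\in A\}$ and $C^\circ=\{\eta>q\}$. Replacing $C^*$ by $C^\circ$ affects neither $\cE$ nor the second inequality in \eqref{eq:mass}. Apply \eqref{eq:derand} to $|\eta-q|\I_{A\Delta C^\circ}$, to $\I_{A\setminus C^\circ}$ and to $\I_{C^\circ\setminus A}$. We obtain
\[
\cE(\tilde A)\le2\cE(A)+cr,\qquad|m(\tilde A)|\le t\,\mu(A\Delta C^\circ)+cr\le\cE(A)+cr.
\]
Both $\tilde A$ and $C_{\tilde s,u}$ are upper level sets of $\tilde s$, so they differ by a set of mass $|m(\tilde A)|$. Hence $\cE(C_{\tilde s,u})\le3\cE(A)+cr$, and $\tilde s$ satisfies \eqref{eq:main}. \qed

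\end{document}
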